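\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}{Remark}

\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vA}{{\bf A}}
\newcommand{\vB}{{\bf B}}
\newcommand{\vD}{{\bf D}}
\newcommand{\vI}{{\bf I}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
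\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\SPEP}{\mbox{-}\mathrm{SPEP}^{\mathrm{eff}}}

\title{One-Bit Recovery of Dictionary-Sparse Signals:\\ A Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baraniuk, Foucart, Needell, Plan, and Wootters showed that signals which are sparse in a tight frame can be estimated, by convex programming or by hard thresholding, from the signs of Gaussian measurements.
Their proof rests on two substantial theorems of Plan and Vershynin.
We give a short proof whose only imported tools are the symmetrization and contraction inequalities.
The back-projection of the signs is a subgradient of a convex function, so it is controlled by finite differences of that function, and the discontinuity of the sign never has to be examined.
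The single inequality obtained in this way accounts for all five original algorithms.
The failure probability keeps its order $\exp(-c\eps^2 m)$, the factors $\eps^{-7}$ and $\eps^{-9}$ in the number of measurements both become $\eps^{-4}$, and hard thresholding no longer requires synthesis sparsity.
\end{abstract}

\noindent {\it Key words and phrases:} one-bit compressive sensing, tight frames, subgradients, contraction principle, linear programming, hard thresholding.

\section{Introduction}

A structured signal can be approximated from a small number of linear measurements even if each measurement is reduced to its sign.
Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW} established this for signals that are sparse in a redundant dictionary.
Their main result has two parts, one on the direction of the signal and one on the whole signal, and this article gives a simpler proof of both.
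We first describe the model and the available proofs, and then state what is shown here.

\subsection{One-bit measurements}

Let $\vA \in \bR^{m \times n}$ have rows $\va_1,\ldots,\va_m$.
We call $\vA$ \emph{standard Gaussian} if its entries are independent $\mathcal{N}(0,1)$ variables.
In the one-bit model of \cite{BB}, a signal $\vf \in \bR^n$ is known through $\vy = \sgn(\vA\vf) \in \{\pm 1\}^m$, which depends on its direction only.
Its magnitude becomes accessible when random thresholds are inserted, so that $\vy = \sgn(\vA\vf - \vtau)$; see \cite{KSW,BFNPWexp}.

We say that $\vh \in \bR^n$ is \emph{consistent} with $\vy \in \{\pm 1\}^m$ if $y_i \ip{\va_i}{\vh} \ge 0$ for all $i$, or equivalently if
\begin{equation}\label{Consistent}
\ip{\vy}{\vA\vh} = \|\vA\vh\|_1.
\end{equation}
As in \cite{BFNPW}, sign constraints in optimization programs stand for such nonstrict inequalities.

\subsection{Dictionary sparsity}

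The dictionary is a matrix $\vD \in \bR^{n \times N}$ with $\vD\vD^* = \vI_n$.
Thus $\|\vD^*\vf\|_2 = \|\vf\|_2$ for $\vf \in \bR^n$ and $\|\vD\vx\|_2 \le \|\vx\|_2$ for $\vx \in \bR^N$.
A signal $\vf$ is \emph{$s$-synthesis-sparse} if it is a combination of $s$ columns of $\vD$, and \emph{effectively $s$-analysis-sparse} if
$$
\|\vD^*\vf\|_1 \le \sqrt{s}\, \|\vf\|_2.
$$
In \cite{BFNPW}, convex programming is analyzed for effectively $s$-analysis-sparse signals.
Hard thresholding is analyzed for signals that are $s$-synthesis-sparse and also effectively $\kappa s$-analysis-sparse, where $\kappa \ge 1$.
The hard thresholding operator $H_t$ keeps the $t$ entries of a vector that are largest in absolute value (all entries, if there are fewer than $t$) and sets the others to zero.
Ties are settled by an arbitrary ordering of the indices.

\subsection{Earlier proofs}

The central difficulty is that the guarantees hold for all signals at once, while $\sgn(\vA\vf)$ is discontinuous in $\vf$.
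In \cite{BFNPW}, this difficulty is passed on to two results of Plan and Vershynin.
The first is their tessellation theorem \cite{PVtes}, proved from an embedding into $\ell_1$ and a net argument for a softened Hamming distance.
The second is their sign product embedding theorem \cite[Proposition~4.3]{PVrob}, whose proof uses the first.
Gaussian width estimates and decompositions into sorted blocks then adapt these results to dictionaries.
Sharper embedding theorems are given in \cite{BL,OR}, again by studying which hyperplanes separate two given points.

There is also a short route, based on the $\ell_1$-restricted isometry property (RIP$_1$).
It begins with the curvature argument of \cite[Section~3]{PVtes}.
Foucart \cite{Fou} developed it for linear programming and hard thresholding with $\vD = \vI_n$, and \cite{DJR,FL} extended it further.
It reaches accuracy $\eps$ with $m \asymp \eps^{-4} s\ln(eN/s)$.
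However, it requires an isometry constant of order $\eps^2$, so its failure probability is $\exp(-c\eps^4 m)$.
It cannot give the bound $\exp(-c\eps^2 m)$ asserted in \cite{BFNPW}; see Remark~\ref{RkRIP}.

\subsection{Contributions}

Throughout, $C$ and $c$ are positive absolute constants, $1 \le s \le N$, $\kappa \ge 1$, and $0 < \eps \le 1$.\footnote{Larger $\eps$ add nothing. For directions, $1 < \eps < 2$ follows from $\eps = 1$ after a change of constants, and $\eps \ge 2$ is trivial. For whole signals, the zero vector achieves every $\eps \ge 1$.}
The algorithms, including the thresholding levels $t$, are those of \cite{BFNPW}.

\paragraph{Recovering the direction.}

\begin{thm}\label{ThmDir}
Suppose that $\vA \in \bR^{m \times n}$ is standard Gaussian with $m \ge C \kappa\, \eps^{-4} s \ln(eN/s)$.
Outside an event of probability at most $2\exp(-c\eps^2 m)$, the following holds for every effectively $\kappa s$-analysis-sparse $\vf \ne {\bf 0}$.
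If $\wh{\vf}$ is computed from $\vy = \sgn(\vA\vf)$ by the linear program \eqref{LP}, or by the thresholding step \eqref{HT} with $t = \lceil 16 \eps^{-2} \kappa s \rceil$, then
$$
\left\| \frac{\vf}{\|\vf\|_2} - \frac{\wh{\vf}}{\|\wh{\vf}\|_2} \right\|_2 \le \eps.
$$
\end{thm}

\paragraph{Recovering the whole signal.}

\begin{thm}\label{ThmMag}
Given $r,\sigma > 0$, put $\rho := r/\sigma + \sigma/r$.
Suppose that $\vA \in \bR^{m \times n}$ is standard Gaussian with $m \ge C \kappa\, (\rho/\eps)^{4} s \ln(eN/s)$, and that $\vtau \sim \mathcal{N}({\bf 0},\sigma^2 \vI_m)$ is independent of $\vA$.
Outside an event of probability at most $2\exp(-c\eps^2 m/\rho^2)$, the estimate $\wh{\vf}$ computed from $\vy = \sgn(\vA\vf - \vtau)$ satisfies
$$
\|\vf - \wh{\vf}\|_2 \le \eps r
$$
whenever $\|\vf\|_2 \le r$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\vf$ is effectively $\kappa s$-analysis-sparse and $\wh{\vf}$ comes from the linear program \eqref{LP2};
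\item[(b)] $\|\vD^*\vf\|_1 \le \sqrt{s}\, r$, $\kappa \ge 1 + r^2/\sigma^2$, and $\wh{\vf}$ comes from the second-order cone program \eqref{CP};
\item[(c)] $\vf$ is effectively $\kappa s$-analysis-sparse and $\wh{\vf}$ comes from the thresholding step \eqref{HT2} with $t = \lceil (64\rho/\eps)^2 \kappa (s+1) \rceil$.
\end{enumerate}
\end{thm}

These statements contain Theorems 1 and 2 of \cite{BFNPW}, in which $\kappa$ and $\rho$ are treated as constants and the powers are $\eps^{-7}$ and $\eps^{-9}$.
They also contain the detailed versions \cite[Theorems 9--11]{BFNPW}: take $\kappa = 1$ in (a) and $\kappa = 1 + r^2/\sigma^2$ in (b).
The powers $6$, $6$, and $9$ of $\rho/\eps$ found there are all lowered to $4$.

\paragraph{The argument.}
If $\vf$ is consistent with $\vy$, then \eqref{Consistent} gives, for all $\vu \in \bR^n$ and $\delta > 0$,
\begin{equation}\label{Subgradient}
\ip{\vA^*\vy}{\vu} \le \frac{\|\vA(\vf + \delta\vu)\|_1 - \|\vA\vf\|_1}{\delta}.
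\end{equation}
No sign appears on the right.
We estimate this side by the usual proof of RIP$_1$, centered at a lattice point near $\vf$ instead of at the origin, and take a union bound over the lattice points.
So the probabilistic work is essentially that of \cite[Lemma~2.1]{PVtes}, a lemma on which both the original proof and the curvature argument build.
We use no Hamming distances, Gaussian widths, Gaussian comparison or concentration theorems, or decompositions into sorted blocks.

\subsection{Discussion and future directions}

The individual ingredients are known.
Bounding subgradients by difference quotients is classical, and Niemiro \cite{Nie} used it for empirical convex losses.
Symmetrization and contraction are applied to $\|\vA\vf\|_1$ in \cite[Lemma~2.1]{PVtes}.
A net combined with a supremum around each of its points appears in \cite{OR}.
The count in Lemma~\ref{LemRound} is the one from Maurey's empirical method \cite{Pis}, and part (ii) of that lemma is a discrete form of \cite[Lemma~3.1]{PVlp}.
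The plan of showing that the output of the linear program is effectively sparse follows \cite{PVlp,BFNPW}, and the lifting in Section~\ref{SecMag} follows \cite{KSW,BFNPWexp,BFNPW}.
What I have not found elsewhere is the use of \eqref{Subgradient} with a recentered contraction to prove a sign product embedding, and the derivation of all five guarantees from the form it takes in Theorem~\ref{ThmSPEP}.

It is asked in \cite[Section~1.5]{BFNPW} whether hard thresholding really needs a smaller signal class than convex programming.
Theorems~\ref{ThmDir} and \ref{ThmMag} show that synthesis sparsity can be dropped.
We do not claim that the power $\eps^{-4}$ is optimal for these algorithms.
For $\vD = \vI_n$ and unrestricted decoders, the best power is $\eps^{-3}$ up to logarithmic factors; see \cite{OR,CMY}.

\subsection{Organization}

Section~\ref{SecTec} states the one property of Gaussian matrices that we need.
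Sections~\ref{SecDir} and \ref{SecMag} deduce Theorems~\ref{ThmDir} and \ref{ThmMag} from it, and Section~\ref{SecPfs} proves it.

\section{Technical ingredients}\label{SecTec}

Write $\vB := (\sqrt{\pi/2}/m)\,\vA$, so that $\bE\|\vB\vh\|_1 = \|\vh\|_2$ when $\vA$ is standard Gaussian.
For an integer $t \ge 1$, we equip $\bR^N$ with the norm
$$
\|\vx\|_{(t)} := \max\left\{ \|\vx\|_2,\ \|\vx\|_1/\sqrt{t} \right\}.
$$
We say that $\vA$ satisfies $\vD\SPEP(t,\delta)$ if, whenever a unit vector $\vf$ with $\|\vD^*\vf\|_1 \le \delta\sqrt{t}$ is consistent with some $\vy \in \{\pm 1\}^m$,
\begin{equation}\label{SPEP}
\left| \ip{\vB^*\vy - \vf}{\vD\vx} \right| \le \delta\, \|\vx\|_{(t)} \qquad \mbox{for all } \vx \in \bR^N.
\end{equation}
This is a version of the sign product embedding property of \cite{PVrob,BFNPW} for effective sparsity.
Its convenience lies in the absence of any restriction on $\vx$.

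\begin{thm}[Sign product embedding]\label{ThmSPEP}
If $\delta > 0$ and $m \ge C \delta^{-2}\, t \ln(e(1+2N/t))$, then a standard Gaussian matrix $\vA \in \bR^{m \times n}$ satisfies $\vD\SPEP(t,\delta)$ with probability at least $1 - \exp(-c\delta^2 m)$.
\end{thm}

We will apply this with $t \ge s$ and with $N$ or $N+1$ columns.
In both cases the logarithm is at most $\ln(5eN/s) \le 3\ln(eN/s)$.
No separate probabilistic argument is needed for tessellation, since two signals with the same signs share the vector $\vB^*\vy$.

\begin{cor}[Tessellation]\label{CorTes}
Assume $\vD\SPEP(t,\delta)$.
If two unit vectors $\vf,\vg$ with $\|\vD^*\vf\|_1, \|\vD^*\vg\|_1 \le \delta\sqrt{t}$ are consistent with the same $\vy$, then $\|\vf - \vg\|_2 \le 2\delta$.
\end{cor}

\begin{proof}
Applying \eqref{SPEP} to $\vg$ and to $\vf$ with $\vx = \vD^*(\vf - \vg)$ gives
$$
\|\vf - \vg\|_2^2 = \ip{\vB^*\vy - \vg}{\vD\vx} - \ip{\vB^*\vy - \vf}{\vD\vx} \le 2\delta \max\{ \|\vf - \vg\|_2,\, 2\delta \},
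$$
which rules out $\|\vf - \vg\|_2 > 2\delta$.
\end{proof}

\section{Signal estimation: direction only}\label{SecDir}

Here $\vy = \sgn(\vA\vf)$, and we normalize $\|\vf\|_2 = 1$.
We write $\vb := \vB^*\vy$.

\subsection{Linear programming}

Let $\vf_{\rm lp}$ be any solution of
\begin{equation}\label{LP}
\underset{\vh \in \bR^n}{\rm minimize}\ \|\vD^*\vh\|_1
\qquad \mbox{subject to} \quad \sgn(\vA\vh) = \vy, \quad \|\vA\vh\|_1 = 1.
\end{equation}
By \eqref{Consistent}, the last constraint can be written $\ip{\vy}{\vA\vh} = 1$, so \eqref{LP} is a linear program.

\begin{thm}\label{ThmLP}
Assume $\vD\SPEP(t,\delta)$ with $\delta \le 1/3$.
If $\|\vD^*\vf\|_1 \le \delta\sqrt{t}/2$, then
$\big\| \vf - \vf_{\rm lp}/\|\vf_{\rm lp}\|_2 \big\|_2 \le 2\delta$.
\end{thm}

\begin{proof}
Taking $\vx = \vD^*\vf$ in \eqref{SPEP} yields $\|\vB\vf\|_1 = \ip{\vb}{\vf} \ge 1-\delta > 0$.
Hence $\vf/\|\vA\vf\|_1$ is feasible, and a minimizer exists.
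Put $\vg := \vf_{\rm lp}/\|\vf_{\rm lp}\|_2$ and $\mu := \|\vD^*\vg\|_{(t)} = \max\{1, \|\vD^*\vg\|_1/\sqrt{t}\}$.
Taking $\vx = \vD^*\vg$ in \eqref{SPEP} yields $\|\vB\vg\|_1 = \ip{\vb}{\vg} \le 1 + \delta\mu \le (1+\delta)\mu$.
The minimality of $\vf_{\rm lp} = \vg/\|\vA\vg\|_1$ now gives
$$
\|\vD^*\vg\|_1 \le \frac{\|\vB\vg\|_1}{\|\vB\vf\|_1}\, \|\vD^*\vf\|_1
\le \frac{(1+\delta)\mu}{1-\delta} \cdot \frac{\delta\sqrt{t}}{2} \le \delta\mu\sqrt{t}.
$$
In particular $\|\vD^*\vg\|_1/\sqrt{t} < \mu$, which forces $\mu = 1$.
Thus $\|\vD^*\vg\|_1 \le \delta\sqrt{t}$, and Corollary~\ref{CorTes} applies.
\end{proof}

\subsection{Hard thresholding}

The second estimate is
\begin{equation}\label{HT}
\vf_{\rm ht} := \vD\, H_t(\vD^*\vA^*\vy).
\end{equation}

\begin{thm}\label{ThmHT}
Assume $\vD\SPEP(t,\delta)$ with $\delta \le 1/3$.
If $\|\vD^*\vf\|_1 \le \delta\sqrt{t}$, then $\vf_{\rm ht} \ne {\bf 0}$ and
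$\big\| \vf - \vf_{\rm ht}/\|\vf_{\rm ht}\|_2 \big\|_2 \le 4\delta$.
\end{thm}

\begin{proof}
Put $\vx := \vD^*\vf$, $\vw := \vD^*\vb$, $\vv := \vw - \vx$, and $\vz := H_t(\vw) = \vw_T$, where $T$ is the set of retained indices.
Then $\vf_{\rm ht}$ is a positive multiple of $\vD\vz$, and \eqref{SPEP} says that $|\ip{\vv}{\cdot}| \le \delta\|\cdot\|_{(t)}$.
Testing this on the signs of $\vv$ restricted to $T$ gives $\|\vv_T\|_1 \le \delta\sqrt{t}$.
So both $\vz = \vx_T + \vv_T$ and $\vx - \vz = \vx_{\overline{T}} - \vv_T$ have $\ell_1$-norm at most $2\delta\sqrt{t}$.
No discarded entry of $\vw$ exceeds a retained one in absolute value, so $\|\vw - \vz\|_\infty \le \|\vz\|_1/t \le 2\delta/\sqrt{t}$.
Since $\vz$ is orthogonal to $\vw - \vz$,
$$
\|\vx - \vz\|_2^2 = \ip{\vx}{\vw - \vz} - \ip{\vx - \vz}{\vv}
\le 2\delta^2 + \delta \max\{ \|\vx - \vz\|_2,\, 2\delta \}.
$$
This rules out $\|\vx - \vz\|_2 > 2\delta$.
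Therefore $\|\vf - \vD\vz\|_2 \le 2\delta < 1$, so $\vD\vz \ne {\bf 0}$, and normalizing $\vD\vz$ moves it by $\big| \|\vD\vz\|_2 - 1 \big| \le 2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDir}]
Set $\delta := \eps/4$, so that $t = \lceil \delta^{-2}\kappa s \rceil$ and $\|\vD^*\vf\|_1 \le \sqrt{\kappa s} \le \delta\sqrt{t}$.
By Theorem~\ref{ThmSPEP}, both $\vD\SPEP(4t,\delta)$ and $\vD\SPEP(t,\delta)$ hold with the stated probability.
Use the former in Theorem~\ref{ThmLP} and the latter in Theorem~\ref{ThmHT}.
\end{proof}

\section{Signal estimation: direction and magnitude}\label{SecMag}

This section proves Theorem~\ref{ThmMag}.
The thresholds are absorbed into one more coordinate by setting
$$
\wt{\vf} := (\vf,\sigma), \qquad
\wt{\vD} := \begin{bmatrix} \vD & {\bf 0} \\ {\bf 0} & 1 \end{bmatrix}, \qquad
\wt{\vA} := \begin{bmatrix} \vA & -\vtau/\sigma \end{bmatrix}.
$$
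Then $\wt{\vD}\wt{\vD}^* = \vI_{n+1}$, the matrix $\wt{\vA}$ is standard Gaussian, and $\vy = \sgn(\wt{\vA}\wt{\vf})$.
Fix
$$
R := \sqrt{r^2 + \sigma^2}, \qquad
\eta := \frac{\eps}{2\rho} = \frac{\eps r \sigma}{2R^2}, \qquad
\delta := \frac{\eta}{32}, \qquad
t := \lceil \delta^{-2} \kappa (s+1) \rceil.
$$
This $t$ is the one in (c).
By Theorem~\ref{ThmSPEP}, with the stated probability $\wt{\vA}$ satisfies both $\wt{\vD}\SPEP(t,\delta)$ and $\wt{\vD}\SPEP(4t,\delta)$.
We work on this event.
In cases (a) and (c), the Cauchy--Schwarz inequality gives
\begin{equation}\label{LiftSparse}
\|\wt{\vD}^*\wt{\vf}\|_1 \le \sqrt{\kappa s}\,\|\vf\|_2 + \sigma \le \sqrt{\kappa s + 1}\, \|\wt{\vf}\|_2 \le \delta\sqrt{t}\, \|\wt{\vf}\|_2.
\end{equation}
The next lemma, a variant of \cite[Lemma~8]{BFNPW}, takes us back to $\bR^n$.

\begin{lem}\label{LemUnlift}
Let $\|\vf\|_2 \le r$.
If the normalizations of $\wt{\vf}$ and of a nonzero $(\vh,u) \in \bR^{n+1}$ are within distance $\eta$, then $u > 0$ and $\|\vf - \sigma\vh/u\|_2 \le \eps r$.
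\end{lem}

\begin{proof}
We may take $\|(\vh,u)\|_2 = 1$.
With $M := \|\wt{\vf}\|_2 \le R$, we have $u \ge \sigma/M - \eta \ge \sigma/(2R)$ and
$$
\|\sigma\vh - u\vf\|_2 \le \sigma \|\vh - \vf/M\|_2 + r\, |u - \sigma/M| \le R\eta.
$$
Dividing by $u$ bounds the error by $2R^2\eta/\sigma = \eps r$.
\end{proof}

\subsection{Linear programming}

In case (a), the estimate is $\wh{\vf} := \sigma\vh/u$, where $(\vh,u)$ solves
\begin{equation}\label{LP2}
\underset{\vh \in \bR^n,\, u \in \bR}{\rm minimize}\ \|\vD^*\vh\|_1 + |u|
\qquad \mbox{subject to} \quad \sgn(\vA\vh - u\vtau/\sigma) = \vy, \quad \|\vA\vh - u\vtau/\sigma\|_1 = 1.
\end{equation}
This is \eqref{LP} for $\wt{\vA}$ and $\wt{\vD}$.
By \eqref{LiftSparse} and Theorem~\ref{ThmLP} with $4t$ in place of $t$, the normalizations of $(\vh,u)$ and $\wt{\vf}$ are within $2\delta \le \eta$.
Lemma~\ref{LemUnlift} gives (a). \qed

\subsection{Second-order cone programming}

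In case (b), the estimate $\wh{\vf}$ solves
\begin{equation}\label{CP}
\underset{\vh \in \bR^n}{\rm minimize}\ \|\vD^*\vh\|_1
\qquad \mbox{subject to} \quad \sgn(\vA\vh - \vtau) = \vy, \quad \|\vh\|_2 \le r.
\end{equation}
As $\vf$ is feasible, $\|\vD^*\wh{\vf}\|_1 \le \|\vD^*\vf\|_1 \le \sqrt{s}\,r$.
Also $R \le \sqrt{\kappa}\,\sigma$ by assumption.
So, for $\vh = \vf$ and for $\vh = \wh{\vf}$, the vector $(\vh,\sigma)$ is consistent with $\vy$ and
$$
\|\wt{\vD}^*(\vh,\sigma)\|_1 \le \sqrt{s}\,r + \sigma \le \sqrt{s+1}\,R \le \sqrt{\kappa(s+1)}\,\sigma \le \delta\sqrt{t}\,\|(\vh,\sigma)\|_2.
$$
By Corollary~\ref{CorTes}, the two normalized vectors are within $2\delta \le \eta$.
Lemma~\ref{LemUnlift} gives (b). \qed

\subsection{Hard thresholding}

In case (c), the estimate is
\begin{equation}\label{HT2}
\wh{\vf} := \frac{-\sigma^2}{\ip{\vtau}{\vy}}\, \vD\, H_{t-1}(\vD^*\vA^*\vy).
\end{equation}
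Let $(\vh,u) := \wt{\vD} H_t(\wt{\vD}^*\wt{\vA}^*\vy)$.
By \eqref{LiftSparse} and Theorem~\ref{ThmHT}, the normalizations of $(\vh,u)$ and $\wt{\vf}$ are within $4\delta \le \eta$, so Lemma~\ref{LemUnlift} applies.
In particular $u \ne 0$, which means that $H_t$ has retained the last entry.
Hence $u = -\ip{\vtau}{\vy}/\sigma$ and $\vh = \vD H_{t-1}(\vD^*\vA^*\vy)$.
Thus $\sigma\vh/u = \wh{\vf}$, and the lemma gives (c). \qed

\section{Postponed proofs and further remarks}\label{SecPfs}

\subsection{Proof of the sign product embedding}

We use two textbook inequalities.
In both, $\Phi : [0,\infty) \to [0,\infty)$ is convex and increasing, and $\xi_1,\ldots,\xi_m$ are independent uniform signs, independent of everything else.

\medskip\noindent
\emph{Symmetrization} \cite[Lemma~2.3.1]{VW}.
For independent identically distributed $\va_1,\ldots,\va_m$ and a class $\mathcal{F}$ of integrable functions,
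$$
\bE\, \Phi\Big( \sup_{F \in \mathcal{F}} \Big| \sum_i \big( F(\va_i) - \bE F(\va_i) \big) \Big| \Big)
\le \bE\, \Phi\Big( 2 \sup_{F \in \mathcal{F}} \Big| \sum_i \xi_i F(\va_i) \Big| \Big).
$$
\emph{Contraction} \cite[Theorem~4.12]{LT}.
For a bounded set $S \subseteq \bR^m$ and $1$-Lipschitz functions $\varphi_i : \bR \to \bR$ with $\varphi_i(0) = 0$,
$$
\bE\, \Phi\Big( \sup_{\vz \in S} \Big| \sum_i \xi_i \varphi_i(z_i) \Big| \Big)
\le \bE\, \Phi\Big( 2 \sup_{\vz \in S} \Big| \sum_i \xi_i z_i \Big| \Big).
$$
Our suprema are of continuous functions over compact sets, so they are measurable.

Let $K$ be the unit ball of $\|\cdot\|_{(t)}$, and let $\Lambda := \{ \vp \in t^{-1/2}\bZ^N : \|\vp\|_1 \le \sqrt{t} \}$.
For $\vp \in \Lambda$, the positive and negative parts of $\sqrt{t}\,\vp$ form $2N$ nonnegative integers with sum at most $t$.
Therefore
\begin{equation}\label{Count}
|\Lambda| \le \binom{2N+t}{t} \le \big( e(1 + 2N/t) \big)^t.
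\end{equation}

\begin{lem}\label{LemRound}
(i) Every $\vx \in \bR^N$ with $\|\vx\|_1 \le \sqrt{t}$ belongs to $\Lambda + K$.

\noindent
(ii) For every $\vv \in \bR^N$, one has $\max_{\vx \in K} \ip{\vx}{\vv} \le 2 \max_{\vp \in \Lambda \cap K} \ip{\vp}{\vv}$.
\end{lem}

\begin{proof}
(i) Round each entry of $\vx$ toward zero to a multiple of $1/\sqrt{t}$.
This writes $\vx = \vp + \vq$ with $\vp \in \Lambda$, $\|\vq\|_\infty \le 1/\sqrt{t}$, and $\|\vq\|_1 \le \sqrt{t}$.
Then $\|\vq\|_2^2 \le \|\vq\|_\infty \|\vq\|_1 \le 1$, so $\vq \in K$.

(ii) If $\vx \in K$, then its rounding $\vp$ lies in $\Lambda \cap K$.
The two bounds on $\vq$ give $\ip{\vq}{\vv} \le \|H_t(\vv)\|_1/\sqrt{t} = \ip{\vp'}{\vv}$, where $\vp' \in \Lambda \cap K$ has entries $\sgn(v_j)/\sqrt{t}$ on the support of $H_t(\vv)$ and vanishes elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSPEP}]
Put $\Delta(\vh) := \|\vB\vh\|_1 - \|\vh\|_2$ and, for $\vp \in \Lambda$,
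$$
Z_\vp := \sup_{\vx \in 2K} \big| \Delta(\vD\vp + \vD\vx) - \Delta(\vD\vp) \big|.
$$

\noindent\emph{Step 1: all $Z_\vp$ are small.}
Fix $\vp$, and let $\beta := \sqrt{\pi/2}$.
The functions $\varphi_i(z) := |\ip{\va_i}{\vD\vp} + z| - |\ip{\va_i}{\vD\vp}|$ are $1$-Lipschitz and vanish at zero, and
$$
Z_\vp = \frac{\beta}{m} \sup_{\vx \in 2K} \Big| \sum_i \big( \varphi_i(\ip{\va_i}{\vD\vx}) - \bE\, \varphi_i(\ip{\va_i}{\vD\vx}) \big) \Big|.
$$
We symmetrize, and then contract conditionally on $\vA$.
The vector $\vg := m^{-1/2}\sum_i \xi_i \va_i$ is standard normal, so for $\la > 0$ Lemma~\ref{LemRound}(ii) gives
\begin{align*}
\bE \exp(\la Z_\vp)
& \le \bE \exp\Big( \frac{4\la\beta}{m} \sup_{\vx \in 2K} \Big| \sum_i \xi_i \ip{\va_i}{\vD\vx} \Big| \Big)
= \bE \exp\Big( \frac{8\la\beta}{\sqrt{m}} \max_{\vx \in K} \ip{\vg}{\vD\vx} \Big) \\
& \le \sum_{\vp' \in \Lambda \cap K} \bE \exp\Big( \frac{16\la\beta}{\sqrt{m}} \ip{\vg}{\vD\vp'} \Big)
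\le |\Lambda| \exp\Big( \frac{64\pi\la^2}{m} \Big).
\end{align*}
The last step used $\|\vD\vp'\|_2 \le 1$.
Markov's inequality with $\la = \delta m/(512\pi)$ and a union bound over $\vp$ yield
$$
\bP\Big( \max_{\vp \in \Lambda} Z_\vp > \frac{\delta}{4} \Big) \le |\Lambda|^2 \exp\Big( -\frac{\delta^2 m}{4096\pi} \Big) \le \exp(-c\delta^2 m),
$$
by \eqref{Count} and the assumption on $m$, with $c = 1/(8192\pi)$ and $C = 2/c$.

\medskip\noindent\emph{Step 2: convexity.}
Assume that $Z_\vp \le \delta/4$ for all $\vp \in \Lambda$.
Let $\vf$ be a unit vector that is consistent with $\vy$ and satisfies $\|\vD^*\vf\|_1 \le \delta\sqrt{t}$.
Let $\vx \in K$, and put $\vh := \vf/\delta$ and $\vu := \vD\vx$.
Lemma~\ref{LemRound}(i), applied to $\vD^*\vh$, gives $\vh = \vD\vp + \vD\vq$ with $\vp \in \Lambda$ and $\vq \in K$.
Both $\vq$ and $\vq + \vx$ lie in $2K$, so $\Delta(\vh + \vu) - \Delta(\vh) \le 2Z_\vp \le \delta/2$.
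By \eqref{Subgradient} and the inequality $a - 1 \le (a^2-1)/2$,
$$
\ip{\vB^*\vy}{\vu} \le \|\vB(\vh + \vu)\|_1 - \|\vB\vh\|_1
\le \frac{\|\vf + \delta\vu\|_2 - 1}{\delta} + \frac{\delta}{2}
\le \ip{\vf}{\vu} + \frac{\delta}{2}\|\vu\|_2^2 + \frac{\delta}{2}.
$$
Since $\|\vu\|_2 \le 1$, we have $\ip{\vB^*\vy - \vf}{\vD\vx} \le \delta$ for all $\vx \in K$.
Symmetry and homogeneity in $\vx$ give \eqref{SPEP}.
\end{proof}

\subsection{Further remarks}

\begin{rk}\label{RkRIP}
Step 2 would also work under a bound $|\Delta| \le \delta^2/4$ at the points $\vf$ and $\vf + \delta\vu$, which is a condition of RIP$_1$ type.
But for a single unit vector $\vf$, the quantity $\Delta(\vf)$ is an average of $m$ independent centered variables with a fixed nondegenerate distribution.
By Cram\'er's theorem, for small $\delta$ and $m \to \infty$, it exceeds $\delta^2/4$ with probability at least $\exp(-C\delta^4 m)$.
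In the difference $\Delta(\vf + \delta\vu) - \Delta(\vf)$, the summands are smaller by a factor of order $\delta$.
This is why recentering improves the exponent from $\delta^4 m$ to $\delta^2 m$.
\end{rk}

\begin{rk}
Theorem~\ref{ThmSPEP} and Corollary~\ref{CorTes} reprove the tessellation result \cite[Theorem~5]{BFNPW}, with $\eps^{-4}$ in place of $\eps^{-6}$.
The other auxiliary result, \cite[Theorem~3]{BFNPW}, concerns synthesis-sparse signals with no bound on $\|\vD^*\vf\|_1$.
We neither use nor reprove it, since every recovery guarantee of \cite{BFNPW} assumes such a bound.
\end{rk}

\end{document}
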